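\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pf}{\noindent{\bf Proof :} }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}
\title{Prasad's analogue of a conjecture of Mazur:\\ a short proof from Schanuel's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be an anisotropic torus over $\Q$ and $\Gamma$ an arithmetic subgroup.
D.~Prasad deduced from Schanuel's conjecture that the closure in
$\Gamma\backslash S(\R)$ of a finitely generated group of rational points comes
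from an algebraic subtorus. We give a short proof, which works directly on $S$
and uses only duality and linear algebra. We also show that the statement fails
for real algebraic points.
\end{abstract}

Mazur [M] asked what the closure of the rational points of a variety can look
like inside its real points. For a group of rational points on an abelian
variety, one expects the identity component of the closure to be that of an
abelian subvariety. Waldschmidt [W] studied the density problem on commutative
algebraic groups by means of Kronecker's theorem, and showed that for linear
groups it reduces to the algebraic independence of logarithms.

Prasad [P1] formulated an analogue for anisotropic tori modulo arithmetic
subgroups, and proved that it follows from Schanuel's conjecture. His proof,
which he recalls in [P2], is the only one we know. It reduces to a cyclic
subgroup of a product of norm one tori, modifies the generator by means of the
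class group and a cocycle with values in the units, and then finds a nonzero
minor in a matrix of logarithms. It is written out for totally real fields.

None of these steps is needed below. We look instead at a character of $S(\R)$
trivial on $\Gamma$. The coefficients of its differential lie in the field
generated by the logarithms of units, and so the theorem comes down to comparing
coefficients in one linear equation over that field. The argument is the same
for all splitting fields, and for any number of generators.

\section{The conjecture of Prasad}

Let $S$ be a torus over $\Q$ which is anisotropic, i.e., has no nontrivial
character defined over $\Q$. Let $X$ be its group of characters over
$\overline{\Q}\subset\C$, and $\s$ the Lie algebra of $S(\R)$. A superscript $0$
denotes an identity component. By a {\it unit} we mean a unit in the ring of all
algebraic integers; any root of a unit is again a unit.

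The map $\exp:\s\to S(\R)$ is an open homomorphism whose image $S(\R)^0$ has
finite index. Each $\chi\in X$ has a differential $d\chi:\s\to\C$, with
$$\chi(\exp w)=e^{d\chi(w)},$$
and the differentials of a basis of $X$ form a $\C$-basis of
${\rm Hom}_{\R}(\s,\C)$.

Let $\Gamma\subset S(\Q)$ be an arithmetic subgroup. We recall two standard facts.
\begin{itemize}
\item[(a)] {\it $\chi(\gamma)$ is a unit for all $\chi\in X$ and
$\gamma\in\Gamma$.} Indeed, in a faithful representation of $S$ over $\Q$ some
power of $\gamma$ lies in ${\rm GL}_N(\Z)$, so the eigenvalues of $\gamma$ are
units; and the weights of the representation generate $X$.
\item[(b)] {\it $\Gamma\backslash S(\R)$ is compact.} This is Dirichlet's unit
theorem for anisotropic tori, cf.\ [BH]. The identity component of this group is
$\s/\Lambda$, where $\Lambda=\exp^{-1}(\Gamma)$. Hence $\Lambda$ spans $\s$.
\end{itemize}

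The following is Conjecture 2 of [P1]. Its reformulation there in terms of
Zariski density is Corollary 1 below.

\begin{conj} (Prasad) For every finitely generated subgroup $F$ of $S(\Q)$ there
is a subtorus $T$ of $S$ over $\Q$ such that the closure of the image of $F$ in
$\Gamma\backslash S(\R)$ has the same identity component as
$\Gamma_T\backslash T(\R)$, where $\Gamma_T=\Gamma\cap T(\Q)$.
\end{conj}

The candidate for $T$ is the one named in Remark 1 of [P1]. For any subgroup $F$
of $S(\Q)$, put
$$X_F=\{\chi\in X \mid \chi(x) \mbox{ is a unit for all } x\in F\},
\qquad T=\Big(\bigcap_{\chi\in X_F}\ker\chi\Big)^0 .$$
We have $({}^\sigma\chi)(x)=\sigma(\chi(x))$ for $x\in S(\Q)$ and
$\sigma\in{\rm Gal}(\overline{\Q}/\Q)$. So $X_F$ is Galois stable, and $T$ is
defined over $\Q$. Let $H$ be the closure of $\Gamma F$ in $S(\R)$. Our aim is to
show that $H^0=T(\R)^0$.

\section{Two lemmas about tori}

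Both lemmas in this section are unconditional. The first is a form of the usual
argument for the discreteness of a ring of integers.

\begin{lemma} $H^0\subset T(\R)^0$.
\end{lemma}

\pf Let $\chi\in X_F$, and let $\chi_1=\chi,\chi_2,\dots,\chi_d$ be its Galois
conjugates. For $x\in S(\R)$ put $P_x(t)=\prod_i(t-\chi_i(x))$. If
$x\in\Gamma F$, the coefficients of $P_x$ are rational, and by (a) and the
definition of $X_F$ they are algebraic integers. By continuity they lie in $\Z$
for all $x\in H$, and so they are constant on $H^0$. For $x\in H^0$ we therefore
have $P_x=P_1=(t-1)^d$, whence $\chi(x)=1$. As $H^0$ is connected, the lemma
follows. \done

Consider the $\Q$-vector spaces
$$\cL=\{z\in\C\mid e^z \mbox{ is algebraic}\},\qquad
\cU=\{z\in\C\mid e^z \mbox{ is a unit}\},$$
and let $K=\Q(\cU)$. The second lemma adapts the classical computation of the
archimedean exponents of a Hecke character from the logarithms of a basis of units.

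\begin{lemma} A linear form $\lambda:\s\to\R$ with $\lambda(\Lambda)\subset\Z$
can be written as
$$\lambda=c_1\,d\chi_1+\cdots+c_r\,d\chi_r,$$
where $\chi_i\in X$, and $c_1,\dots,c_r\in K$ are linearly independent over $\Q$.
\end{lemma}

\pf Let $\xi_1,\dots,\xi_n$ be a basis of $X$, and write
$\lambda=\sum_j a_j\,d\xi_j$ with $a_j\in\C$. By (b), $\Lambda$ contains a basis
$w_1,\dots,w_n$ of $\s$. The linear system
$$\sum_j a_j\,d\xi_j(w_k)=\lambda(w_k)\in\Z\qquad(1\le k\le n)$$
has an invertible matrix, whose entries lie in $\cU$ by (a). Hence $a_j\in K$.
Now let $c_1,\dots,c_r$ be a basis of the free abelian group $\sum_j\Z a_j$,
write $a_j=\sum_i m_{ij}c_i$ with $m_{ij}\in\Z$, and take
$\chi_i=\prod_j\xi_j^{m_{ij}}$. \done

\section{Schanuel's conjecture implies Conjecture 1}

We assume the same case of Schanuel's conjecture as [P1] does. (A proof of
Schanuel's conjecture by OpenAI has recently been reported, cf.\ [R, \S 3.1].
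We have not examined it and make no use of it.)

\begin{conj} (Schanuel's conjecture for logarithms) Elements of $\cL$ which are
linearly independent over $\Q$ are algebraically independent over $\Q$.
\end{conj}

It enters only through the next lemma. The idea of treating logarithms of
non-units as indeterminates over $K$ is Prasad's, and appears at the end of his
proof.

\begin{lemma} Assume Conjecture 2. Let $c_1,\dots,c_r\in K$ be linearly
independent over $\Q$, and let $\ell_1,\dots,\ell_r\in\cL$. If
$\sum_i c_i\ell_i\in K$, then every $\ell_i$ lies in $\cU$.
\end{lemma}

\pf Extend a $\Q$-basis $A$ of $\cU$ to a $\Q$-basis $A\sqcup B$ of $\cL$. By
Conjecture 2, the set $B$ is algebraically independent over $\Q(A)=K$. Write
$\ell_i=u_i+\sum_{b\in B}q_{ib}\,b$ with $u_i\in\cU$ and $q_{ib}\in\Q$. The
coefficient of $b$ in $\sum_i c_i\ell_i$ is $\sum_i c_iq_{ib}$, and it must
vanish. Hence all the $q_{ib}$ are zero. \done

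\begin{thm} Conjecture 2 implies Conjecture 1. More precisely, it implies that
$H^0=T(\R)^0$ for every subgroup $F$ of $S(\Q)$, finitely generated or not.
\end{thm}

\pf By Lemma 1, it remains to show that $T(\R)^0\subset H$. The characters of the
compact abelian group $S(\R)/H$ separate its points. So it is enough to show that
a continuous character $\psi:S(\R)\to S^1$ trivial on $\Gamma F$ is trivial on
$T(\R)^0$.

Write $\psi(\exp w)=e^{2\pi\sqrt{-1}\,\lambda(w)}$, with $\lambda:\s\to\R$
linear. Then $\lambda(w)\in\Z$ whenever $\exp w\in\Gamma F$. In particular Lemma 2
applies, and gives $\lambda=\sum_i c_i\,d\chi_i$.

Let $x\in F$, and choose $m\ge1$ and $w\in\s$ with $x^m=\exp w$. Then
$d\chi_i(w)$ is a logarithm of the algebraic number $\chi_i(x)^m$, and
$$\sum_i c_i\,d\chi_i(w)=\lambda(w)\in\Z .$$
By Lemma 3, each $\chi_i(x)^m$ is a unit, and hence so is $\chi_i(x)$. Thus every
$\chi_i$ belongs to $X_F$, and is trivial on $T$. It follows that $\lambda$
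vanishes on the Lie algebra of $T(\R)$, so that $\psi$ is trivial on $T(\R)^0$.
This proves that $H^0=T(\R)^0$.

Finally, the closure of the image of $F$ is $\Gamma\backslash H$. Since $H$ is a
Lie group, $H^0$ is open in $H$, so the identity component of
$\Gamma\backslash H$ is the image of $H^0=T(\R)^0$. That image is also the
identity component of $\Gamma_T\backslash T(\R)$. \done

\begin{cor} Assume Conjecture 2. The closure of the image of $F$ contains
$(\Gamma\backslash S(\R))^0$ if and only if every subgroup $G$ of $S(\Q)$ whose
image is a subgroup of finite index in the image of $F$ is Zariski dense in $S$.
\end{cor}

\pf By the theorem, the first condition says that $T=S$, i.e., that $X_F$ is
trivial. For $G$ as in the statement, $X_G=X_F$ by (a). So if $T=S$, no nontrivial
character is trivial on $G$, and $G$ is Zariski dense. For the converse take
$G=\Gamma F\cap H^0$, which lies in $T$. As $\Gamma\backslash H$ is compact, the
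open subgroup $\Gamma H^0$ has finite index in $H$. Hence
$\Gamma G=\Gamma F\cap\Gamma H^0$ has finite index in $\Gamma F$. If this $G$ is
Zariski dense, then $T=S$. \done

\noindent{\bf Remark :} In [P1] the group $G$ is asked to surject onto the image
of $F$, with the convention (Remarks 1 and 4 there) that finite index is ignored.
The convention is needed. Let $S$ be the norm one torus of a real quadratic
field, $\epsilon\in S(\Q)$ a unit of infinite order,
$\Gamma=\langle\epsilon^2\rangle$ and $F=\langle\epsilon\rangle$. The image of $F$
is finite, but any $G$ surjecting onto it contains an odd power of $\epsilon$, and
so is Zariski dense.

\section{Counter-example for algebraic points}

This section is not needed for the theorem. In \S 5 of [P1] it is suggested that
$F$ might be allowed to consist of real algebraic points, and it is noted that
this was not proved even for tori. We show, unconditionally, that rationality
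cannot be dropped.

\begin{prop} Let $N$ be the norm one torus of a totally real cubic field $k$
which is not Galois over $\Q$, and let $S=N\times N$. There is a point
$x\in S(\overline{\Q}\cap\R)$ such that, if $H$ is the closure of
$\Gamma\langle x\rangle$, then $H^0\ne T(\R)^0$ for every subtorus $T$ of $S$
over $\Q$.
\end{prop}

\pf Replacing $\Gamma$ by a commensurable group does not change $H^0$. So take
$\Gamma=E\times E$, where $E=\langle\epsilon_1,\epsilon_2\rangle$ is the group of
totally positive units of $k$. Two distinct embeddings $\sigma_1,\sigma_2$ of $k$
identify $N$ with $\mathbb{G}_m^2$ over $\overline{\Q}\cap\R$. Then $\s$ is the
space of real $2\times2$ matrices, with one column for each factor of $S$, and
$\exp$ acts entry by entry. The matrix $M=(\log\sigma_i(\epsilon_j))$ is
invertible, and $\Lambda=M\cdot{\rm Mat}_2(\Z)$.

Let $P={\rm diag}(1,0)$ and $x=\exp(PM)$. The coordinates of $x$ are
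$\sigma_1(\epsilon_1)$ and $\sigma_1(\epsilon_2)$ in the first row, and $1,1$ in
the second, so they are real algebraic. No nonzero power of $x$ lies in $\Gamma$,
since $\sigma_2(\eta)=1$ forces $\eta=1$. Hence the compact group
$\Gamma\backslash H$ is infinite, and $H^0$ is nontrivial.

The linear form $\lambda(w)={\rm tr}(M^{-1}w)$ takes integer values on $\Lambda$,
and $\lambda(PM)=1$. So it vanishes on the Lie algebra of $H$. On the other hand,
the Galois group acts on the rational cocharacters of $N$ through the absolutely
irreducible two-dimensional representation of the symmetric group on three
letters. By Schur's lemma, any nontrivial subtorus $T$ of $S$ over $\Q$ contains
$\{(y^a,y^b)\mid y\in N\}$ for some integers $a,b$, not both zero. The Lie algebra
of $T(\R)$ then contains the matrix $w$ with columns $av$ and $bv$, where
$v=M\binom{a}{b}$. Since $\lambda(w)=a^2+b^2\ne0$, we have $H^0\ne T(\R)^0$. \done

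\section*{References}
\begin{itemize}
\item[{[BH]}] A.~Borel and Harish-Chandra, {\it Arithmetic subgroups of algebraic
groups}, Ann.\ of Math.\ 75 (1962), 485--535.
\item[{[M]}] B.~Mazur, {\it The topology of rational points}, Experiment.\ Math.\ 1
(1992), 35--45.
\item[{[P1]}] D.~Prasad, {\it An analogue of a conjecture of Mazur: a question in
Diophantine approximation on tori}, in Contributions to Automorphic Forms,
Geometry, and Number Theory, Johns Hopkins Univ.\ Press (2004), 699--709.
Numbering follows arXiv:math/0204359.
\item[{[P2]}] D.~Prasad, {\it Some questions in Diophantine approximation: real
and $p$-adics}, arXiv:2505.15744.
\item[{[R]}] {\it Computable functions not realized by transformers without CoT},
preprint, arXiv:2612.19070.
\item[{[W]}] M.~Waldschmidt, {\it Densit\'e des points rationnels sur un groupe
alg\'ebrique}, Experiment.\ Math.\ 3 (1994), 329--352.
\end{itemize}
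\end{document}
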